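\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{A short proof of the theorem on rational maps\\ with real multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fatou \cite[Section 46]{Fatou} observed that a repelling periodic point
has a real multiplier whenever the Julia set near this point lies on a
smooth curve. Eremenko and van Strien \cite{ES} found all the ways in
which the multipliers can be real. We give a short proof of their
theorem, in its stronger, local form. Throughout, rational maps have
degree at least two, and a circle means a circle on the Riemann sphere
$\bar\C$.

\begin{thm}\label{main}
Let $f$ be a rational map, and let $U\subset\bar\C$ be an open set that
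meets the Julia set $J(f)$. Suppose that every repelling periodic point
in $U$ has a real multiplier. Then $J(f)$ lies on a circle, or $f$ is a
Latt\`es map.
\end{thm}

Here $f$ is called a {\em Latt\`es map} if
$f(\Theta(z))=\Theta(cz+b)$ for some non-constant meromorphic function
$\Theta$ that is periodic with respect to a lattice $\Lambda$, and some
constants $b,c$ with $c\Lambda\subset\Lambda$. Such a map has
$J(f)=\bar\C$, so Theorem~\ref{main} and Fatou's observation give, as
in \cite{ES}:

\begin{cor}
A Julia set that has a non-empty relatively open part on a smooth curve
lies entirely on a circle.
\end{cor}

The proof in \cite{ES} studies the preimage $K$ of $J(f)$ under a
Poincar\'e function $\Psi$, and has two halves. The first shows that
$K$ lies on a line unless $f$ is a Latt\`es map. It uses invariant
curves through other periodic points, a second Poincar\'e function, a
limit of tangent lines, and Ritt's classification of periodic
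Poincar\'e functions. The second half passes from the line to a circle.
It uses the measure of maximal entropy, Ledrappier's dimension formula,
equidistribution of periodic points, and the growth and factorization
of meromorphic functions. Bergweiler and Eremenko \cite{BE} gave
another proof of the second half, based on Nevanlinna theory and Tsuji
characteristics. To our knowledge, the simplest proof available so far
is the combination of these two papers.

We keep the division into two halves, but need none of the tools just
listed. In the first half, one application of the chain rule replaces
the invariant curves and the second Poincar\'e function. The second
half is reduced to the minimum principle for one harmonic function on
the curve $\Psi(z)=\Psi(w)$.

\medskip
\noindent{\em Remarks.}
The choice of $\Psi$, its local symmetries $T_Q$, and the periodic
points in the first paragraph of the proof of Lemma~\ref{real} are taken
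from \cite{ES}. The rescaling in Lemma~\ref{affine} goes back to Fatou.
Periods are obtained from affine symmetries, as in Lemma~\ref{lattes},
by Ji and Xie \cite{JX} and in \cite{BGHR}. Lemma~\ref{circle} is a
weak form of a result in \cite{BE}, where four points suffice in place
of our set $J$; what we contribute is its proof. That proof draws on
two known ideas. Eremenko \cite[Lemma 2]{E12} recognizes a real map by
the invariance of the curve $\Psi(z)=\Psi(w)$ under complex
conjugation. Lelong and Tsuji, improving on Julia, showed that a
non-constant coordinate function on an analytic curve in $\C^2$ omits
only a set of zero capacity; see \cite{E06} for references. We prove
what we need from both. The further classification in \cite{ES} of the
maps whose Julia sets lie on a circle is not considered here.

\section{Proof of Theorem 1}

We write $J=J(f)$ and use the following textbook facts. The set $J$ is
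compact and completely invariant, has no isolated points, and is also
the Julia set of each iterate of $f$. Repelling periodic points are
dense in $J$, and so are the iterated preimages of any point of $J$
\cite[\S\S 4, 14]{Milnor}. The Hausdorff dimension of $J$ is positive
\cite[\S 10.3]{Beardon}.

The forward orbit of a critical point contains at most one cycle, while
$U$ contains infinitely many repelling periodic points. So we can
choose a repelling periodic point $p\in U$ whose cycle meets no
critical orbit. After a M\"obius conjugation, $p\neq\infty$. Let $N$ be
the period of $p$, and put $F=f^N$ and $\lambda=F'(p)$. Then $\lambda$
is real and $|\lambda|>1$. The Poincar\'e function of $F$ at $p$
\cite[\S 8]{Milnor} is the meromorphic function $\Psi$ in $\C$ with
\begin{equation}\label{poincare}
\Psi(\lambda z)=F(\Psi(z)),\qquad \Psi(0)=p,\qquad \Psi'(0)=1.
\end{equation}
Put
$$K=\Psi^{-1}(J),\qquad E=\Psi^{-1}(p).$$
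Equation (\ref{poincare}) has two immediate consequences.

\begin{itemize}
\item[(a)] {\em $\Psi$ is locally univalent at every point $z$ such
that $\Psi(z)$ is in the cycle of $p$.} Indeed,
$\Psi(z)=F^n(\Psi(\lambda^{-n}z))$, the point $\Psi(z)$ is not a
critical value of $F^n$, and $\Psi$ is locally univalent at
$\lambda^{-n}z$ when $n$ is large.

\item[(b)] {\em $\lambda K=K$, and $\bigcup_{n\geq0}\lambda^{-n}E$ is a
dense subset of $K$.} The first statement is the complete invariance of
$J$. The union in the second is the preimage, under the open map
$\Psi$, of the set $\bigcup_{n\geq0}F^{-n}(p)$, which is dense in $J$.
\end{itemize}

\subsection{Local symmetries of the linearizing map}

By (a), for every $Q\in E$ there is a unique holomorphic germ $T=T_Q$
at $0$ such that
$$\Psi\circ T=\Psi,\qquad T(0)=Q.$$
It sends points of $K$ to points of $K$, and
$T'(0)=1/\Psi'(Q)\neq0$. Applying $F^n$ to $\Psi\circ T=\Psi$ we obtain
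\begin{equation}\label{push}
\Psi(\lambda^nT(z))=\Psi(\lambda^nz),\qquad n\geq0.
\end{equation}

\begin{lemma}\label{real}
For every $Q\in E$, the derivative $T_Q'$ is real at all points of $K$
in a neighborhood of $0$.
\end{lemma}

\begin{proof}
Let $D$ be a closed disc centered at $0$, so small that $T=T_Q$ and
$\Psi$ are holomorphic and univalent near $D$, and $\Psi(D)\subset U$.
For large $n$ the map $h_n=\lambda^{-n}T$ is a contraction of $D$ into
itself. Its fixed point $z_n$ tends to $0$ as $n\to\infty$. Since
$F^n\circ\Psi\circ h_n=\Psi\circ T=\Psi$, the point $x_n=\Psi(z_n)\in U$
is fixed by $F^n$, and
$$(F^n)'(x_n)=1/h_n'(z_n)=\lambda^n/T'(z_n).$$
This number has modulus greater than $1$, and is a power of the
multiplier of $x_n$ under $f$, so it is real. Hence $T'(z_n)$ is real,
and so is the limit $T'(0)=1/\Psi'(Q)$. As $Q$ was arbitrary,
{\em $\Psi'$ is real and non-zero at every point of $E$.}

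Now let $z\in D\cap\lambda^{-n}E$ for some $n\geq 0$. By (\ref{push}),
both $\lambda^nz$ and $\lambda^nT(z)$ belong to $E$, and
differentiation of (\ref{push}) gives
$$T'(z)=\frac{\Psi'(\lambda^nz)}{\Psi'(\lambda^nT(z))}\in\R.$$
By (b) and continuity, $T'$ is real at all points of $K$ in the
interior of $D$.
\end{proof}

\subsection{The case that $K$ lies on no line through the origin}

\begin{lemma}\label{affine}
If some $T_Q$ is not affine, then $K$ lies on a line through $0$.
\end{lemma}

\begin{proof}
Suppose that $T=T_Q$ is not affine. Then $Q\neq0$, because $T_0$ is the
identity, and
$$T'(z)=a+\alpha z^k+O(z^{k+1}),\qquad
a\in\R\setminus\{0\},\quad \alpha\neq0,\quad k\geq1.$$
If $z\in K$, then $\lambda^{-n}z\in K$ for all $n$, so
Lemma~\ref{real} gives
$$\alpha z^k=\lim_{n\to\infty}
\lambda^{nk}\bigl(T'(\lambda^{-n}z)-a\bigr)\in\R.$$
Thus $K$ is contained in a union of $k$ lines through $0$. Only one of
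them, $L=\R Q$, passes through $Q$, so all points of $K$ close to $Q$
belong to $L$.

For any $z\in K$, the points $T(\lambda^{-n}z)$ belong to $K$ and tend
to $Q$, so they belong to $L$ when $n$ is large. Therefore
$$az=\lim_{n\to\infty}\lambda^n\bigl(T(\lambda^{-n}z)-Q\bigr)\in L.$$
As $a$ is real and non-zero, $z\in L$.
\end{proof}

\begin{lemma}\label{lattes}
If $K$ lies on no line through $0$, then $f$ is a Latt\`es map.
\end{lemma}

\begin{proof}
Let $Q\in E$. By Lemma~\ref{affine}, $T_Q(z)=az+Q$ with $a\neq0$. The
identities $\Psi\circ T_Q=\Psi$ and (\ref{push}) now hold in the whole
plane. The second of them, with $n=1$ and $z/\lambda$ in place of $z$,
gives
$$\Psi(az+\lambda Q)=\Psi(z)=\Psi(az+Q).$$
So $(\lambda-1)Q$ is a period of $\Psi$, for every $Q\in E$. By (b),
$E$ lies on no line through $0$. Hence $\Psi$ is an elliptic function.
Let $\Lambda$ be the lattice of all its periods.

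It remains to pass from $F$ to $f$. An elliptic function takes every
value, so by (a) there is a holomorphic germ $H$ at $0$ with
$\Psi\circ H=f\circ\Psi$. Put $c=H'(0)$. Since $f$ commutes with $F$,
for each fixed $z\in\C$ and $n\to\infty$ we have
$$f(\Psi(z))=F^n\bigl(f(\Psi(\lambda^{-n}z))\bigr)
=\Psi\bigl(\lambda^nH(\lambda^{-n}z)\bigr)
=\Psi\bigl(\lambda^nH(0)+cz+o(1)\bigr).$$
Along a subsequence, $\lambda^nH(0)$ converges modulo $\Lambda$ to some
$b\in\C$. Therefore $f(\Psi(z))=\Psi(cz+b)$. The left side is
non-constant and $\Lambda$-periodic, so $c\neq0$ and
$c\Lambda\subset\Lambda$.
\end{proof}

\subsection{From a line to a circle, and the end of the proof}

The last step involves no dynamics. Besides Picard's little theorem,
it uses two classical facts.

\begin{itemize}
\item[(G)] A compact set $X\subset\R$ of positive Hausdorff dimension
has positive logarithmic capacity. So there is a positive harmonic
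function $g$ in $\C\setminus X$ with $g(z)\to+\infty$ as $z\to\infty$,
namely the Green function with pole at infinity
\cite[\S\S 3.2, 4.4]{Ransford}.

\item[(N)] Let $\Gamma\neq\C^2$ be the zero set of an entire function
of two variables. Every point of $\Gamma$ is in the image of a
non-constant proper holomorphic map $(u,v)\colon S\to\C^2$, where $S$
is a connected Riemann surface and the image is contained in $\Gamma$.
(This map is the normalization of an irreducible component of $\Gamma$
\cite[\S\S 5, 6]{Chirka}.)
\end{itemize}

\begin{lemma}\label{circle}
Let $\Psi$ be any non-constant meromorphic function in $\C$, and let
$J\subset\bar\C$ be any compact set of positive Hausdorff dimension
without isolated points. If $\Psi^{-1}(J)\subset\R$, then $J$ lies on a
circle.
\end{lemma}

\begin{proof}
By Picard's theorem, $\Omega=\Psi(\C)$ misses at most two points of the
sphere. The set $J\cap\Omega$ is the union of the images under $\Psi$
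of the compact sets $\Psi^{-1}(J)\cap[-r,r]$, $r=1,2,\ldots$. Since
$\Psi$ is locally Lipschitz in the spherical metric, one of these
compact sets, call it $X$, has positive dimension. Let $g$ be the
function in (G). We claim that
\begin{equation}\label{sym}
\Psi(z)=\Psi(w)\quad\Longrightarrow\quad\Psi(\bar z)=\Psi(\bar w).
\end{equation}

Write $\Psi=A/B$, where $A$ and $B$ are entire and have no common
zeros. The set $\Gamma=\{(z,w):\Psi(z)=\Psi(w)\}$ is the zero set of
$A(z)B(w)-A(w)B(z)$. Given a point of $\Gamma$, take a map
$(u,v)\colon S\to\C^2$ through this point as in (N). Then $S$ is not
compact, and $\varphi=\Psi\circ u=\Psi\circ v$ is a non-constant
meromorphic function on $S$.

Suppose that $\varphi$ takes no value in $J$. Then $u$ and $v$ omit
$X$, so the function
$$g\circ u+g\circ v$$
is harmonic on $S$. It tends to $+\infty$ at infinity in $S$, because
$(u,v)$ is proper, $g>0$, and $g(\infty)=+\infty$. So it is
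non-constant and attains its minimum, which is impossible.

Thus $\varphi^{-1}(J)$ is not empty. It has no isolated points, because
$\varphi$ is open and $J$ has none. On this set both $u$ and $v$ are
real. So the meromorphic functions
$\overline{\Psi(\bar u)}$ and $\overline{\Psi(\bar v)}$ coincide there,
both being equal to $\bar\varphi$. By the identity theorem they
coincide on all of $S$. This proves (\ref{sym}).

In view of (\ref{sym}), the formula
$$\sigma(\Psi(z))=\Psi(\bar z)$$
defines an involution $\sigma$ of $\Omega$. It is continuous because
$\Psi$ is open. It is antiholomorphic near the image of each
non-critical point of $\Psi$, hence in a punctured neighborhood of
every point of $\Omega$, and hence in all of $\Omega$. Being injective,
$\sigma$ has no essential singularity at the missing points, so it
extends to an anti-M\"obius transformation of $\bar\C$. It fixes every
point of $\Psi(\R)\supset J\cap\Omega$, and by continuity every point
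of $J$. An anti-M\"obius transformation with three fixed points is the
reflection in the circle through them. So $J$ lies on this circle.
\end{proof}

We return to the map $f$ and its Poincar\'e function. If $K$ lies on no
line through $0$, then $f$ is a Latt\`es map by Lemma~\ref{lattes}.
Otherwise $K\subset e^{i\theta}\R$ for some real $\theta$, and
Lemma~\ref{circle}, applied to $z\mapsto\Psi(e^{i\theta}z)$, shows that
$J(f)$ lies on a circle. Theorem~\ref{main} is proved. \qed

\end{document}
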